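\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{itemsep=2pt,topsep=4pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\g}{\mathfrak g}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ad}{\operatorname{Ad}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dd}{\mathrm d}
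\title{Reflection positivity of lattice QCD with rooted staggered fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lattice $SU(N)$ gauge theory, $N\geq3$, weighted by real powers of massive
staggered determinants is reflection positive on long lattices if and only if
every power is a nonnegative integer. For the fourth root, which is used to
describe one quark flavour, positivity fails at every gauge coupling and quark
mass, and in every infinite-volume Gibbs state. It fails for gauge-invariant
functions of the gauge field supported arbitrarily far from the reflection plane.
\end{abstract}

\section{Introduction}

A Euclidean lattice model defines a quantum system when its correlation
functions are reflection positive. The pairing of an observable with its mirror
image is then a squared norm, and time translation becomes a self-adjoint
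transfer operator. Osterwalder and Seiler proved this property for lattice gauge
theories \cite{OS}, and it also holds with staggered quarks \cite{STW,SS}.
In four dimensions one staggered field describes four quark species. Many large
simulations of QCD therefore replace its determinant by the fourth root, a
prescription that originates in work on the Schwinger model \cite{MPR}. The
rooted weight is positive and defines a probability measure on gauge fields.
Is this measure reflection positive?

A negative answer has been expected for twenty years. Bernard, Golterman and
Shamir argued from the Goldstone boson spectrum that the rooted theory is not
local at nonzero lattice spacing \cite{BGS}. Negative weights appear in scalar
meson correlators computed in rooted staggered chiral perturbation theory
\cite{Prelovsek,Bernard}. The reviews \cite{Sharpe,Kronfeld,FLAG} accordingly
describe the theory as non-unitary. These arguments rest on an assumed particle
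spectrum or on an effective theory, and Sharpe points out a possible gap in the
first of them \cite[Section~5]{Sharpe}. We know of no proof starting from the
lattice measure. Positivity has been ruled out for some other lattice
constructions, including gauge actions with an admissibility constraint
\cite{Creutz} and overlap Weyl fermions \cite{LuShao}.
Theorem~\ref{thm:main} settles the question for rooted staggered quarks, and
determines all the powers of the determinant that are allowed.

The method comes from Le~Jan's classification of the reflection positive
intensities of loop soups \cite{LeJan}. He writes the reflection form, up to
factors depending on one side only, as a power of a determinant built from the
responses of the two sides. He then shows that the observables generate enough
variations of the response, and applies one differential operator to both
arguments. The result is a polynomial in the exponent, negative outside the
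Wallach set. For fermions the corresponding kernel is $\det(I+ZW^*)^\nu$, whose
Wallach set is $\{0,1,2,\ldots\}$ (see \cite{Berezin}). The polynomial already
appears in rank one:
\begin{equation}\label{eq:wallach}
 \left.\partial_z^k\partial_{\bar w}^k(1+z\bar w)^\nu\right|_{z=w=0}
 =k!\,\nu(\nu-1)\cdots(\nu-k+1).
\end{equation}
If $\nu$ is not a nonnegative integer, this is negative for some $k$.

Two further steps are needed in a gauge theory. First, we can vary only unitary
link variables, which act on all flavours at once. Le~Jan's density of first
variations is replaced by a statement about derivatives of all orders. We show
that they generate every trace-class variation of the response, separately for
each mass. Second, the links between an observable and its mirror image are
integrated out, and we have no control of their distribution. We remove them
one time slice at a time. At the reflection plane we can then detach a single
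site from the rest of space, and \eqref{eq:wallach} factors out of the
remaining integral. No expansion in the coupling or the masses is used.

\subsection*{The model and the main theorem}

Let $d\geq2$, $N\geq3$ and $G=SU(N)$. Space $\Lambda$ is a product of $d-1$
factors, each equal to $\Z$ or to a cycle of even length at least four.
A gauge field $U$ assigns $V_{t,i}(x)\in G$ to the link from $(t,x)$ to
$(t,x+e_i)$, and $g_t(x)\in G$ to the link from $(t,x)$ to $(t+1,x)$. Put
\[
 \eta_i(x)=(-1)^{x_1+\cdots+x_{i-1}},\qquad
 \eps(x)=(-1)^{x_1+\cdots+x_{d-1}},\qquad \cV=\ell^2(\Lambda;\C^N).
\]
The staggered operator acts on sequences $\chi_t\in\cV$ by
\begin{equation}\label{eq:D}
\begin{aligned}
 (D(U)\chi)_t&=S(V_t)\chi_t
   +\tfrac12\eps\,(g_t\chi_{t+1}-g_{t-1}^{-1}\chi_{t-1}),\\
 (S(V)\chi)(x)&=\tfrac12\sum_{i=1}^{d-1}\eta_i(x)
   \bigl[V_i(x)\chi(x+e_i)-V_i(x-e_i)^{-1}\chi(x-e_i)\bigr].
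\end{aligned}
\end{equation}
Both operators are anti-Hermitian. Moreover $S$ anticommutes with $\eps$, and
$D$ anticommutes with $J=(-1)^t\eps$.

Fix $\beta>0$, distinct masses $m_1,\ldots,m_r>0$ and real exponents
$\nu_1,\ldots,\nu_r$. A \emph{periodic lattice} has $\Lambda=(\Z/L\Z)^{d-1}$
and a time cycle of length $2n\geq4$, with $\chi$ antiperiodic in time. It
carries the probability measure
\begin{equation}\label{eq:measure}
 \mu(\dd U)\ \propto\ \prod_{p}\exp\Bigl(\frac\beta N\Re\tr U_p\Bigr)
   \prod_{f=1}^r\det\bigl(m_f+D(U)\bigr)^{\nu_f}\,\dd U,
\end{equation}
where $p$ runs over plaquettes and $\dd U$ is Haar measure. The determinants
are positive. For $d=4$, the exponent $\nu_f$ is one quarter of the number of
flavours of mass $m_f$. Thus QCD with $2+1$ flavours has
$(\nu_1,\nu_2)=(\frac12,\frac14)$.

On $\Z\times\Lambda$, call a field $h$ \emph{finitely supported} if it equals
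$1$ on all but finitely many links, and write $hU$ for the product link by
link. The ratio $\rho(h,U)$ of the weights of $hU$ and $U$ in
\eqref{eq:measure} is well defined, since $D(hU)-D(U)$ has finite rank.
A probability measure $\mu$ is \emph{Gibbs on a set of links} if
\begin{equation}\label{eq:gibbs}
 \int\Psi(h^{-1}U)\,\mu(\dd U)=\int\Psi(U)\rho(h,U)\,\mu(\dd U)
\end{equation}
for all continuous $\Psi$ and all finitely supported $h$ carried by that set.
Averaging over $h$ shows that this is the usual condition: finitely many of
these links have, given all the others, a conditional density proportional to
the weight. A \emph{Gibbs state} is Gibbs on all links.

Let $\theta t=c-t$, and let $\theta$ act on gauge fields by reflecting the
links. The case $c=1$ is the \emph{link reflection}, and $c=0$ is the
\emph{site reflection}. For an integer $T\geq0$, we say that $\mu$ is
\emph{reflection positive at distance $T$} if
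\begin{equation}\label{eq:rp}
 \int F(U)\,\overline{F(\theta U)}\,\mu(\dd U)\geq0
\end{equation}
for every continuous gauge-invariant function $F$ of finitely many links with
both ends at times $t>T$. On a periodic lattice the allowed times are
$T<t\leq n-T$. Ordinary reflection positivity is the case $T=0$.

\begin{theorem}\label{thm:main}
Let $\theta$ be the link reflection.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If every $\nu_f$ is a nonnegative integer, then \eqref{eq:measure} is
reflection positive on every periodic lattice.
\item If some $\nu_f$ is not a nonnegative integer, then no Gibbs state on
$\Z\times\Lambda$ is reflection positive at any distance $T$.
\item Under the hypothesis of \textup{(ii)}, for every $T$ there is $n_0$,
independent of $L$, such that \eqref{eq:measure} is not reflection positive at
distance $T$ on any periodic lattice with $n\geq n_0$.
\end{enumerate}
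\end{theorem}

Part~(i) is classical \cite{OS,STW,SS}, and we recall its proof to display the
kernel. Site reflection gives no alternative: by Proposition~\ref{prop:site} it
fails as soon as one exponent is positive.

Since $T$ is arbitrary, the failure in (ii) is not a contact term. In
particular, the rooted gauge field cannot be obtained from the fields of a
reflection positive model by any rule that commutes with the reflection and has
bounded range in time. The theorem does not estimate the size of the violation,
and it does not exclude a unitary continuum limit. It concerns the Wilson gauge
action and the operator \eqref{eq:D}, not their improved versions.

\section{Response operators and the determinant factorization}

A kernel is \emph{positive definite} if its restriction to every finite set is
a positive semidefinite matrix. This property is unchanged when the kernel is
multiplied by $b(x)\overline{b(y)}$ with $b$ nowhere zero.

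\subsection{Integer exponents}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
A gauge transformation sets the links crossing the two reflection planes equal
to $1$. Let $A$ and $A'$ be the compressions of $m+D(U)$ and $m+D(\theta U)$ to
$1\leq t\leq n$, and let $\Pi$ project on the slices $1$ and $n$. Identify the
two halves by $\theta$ and conjugate the second by $\eps$. Then
\[
 \det(m+D(U))
 =\det\begin{pmatrix}A&-\Pi/2\\ \Pi/2&A'^*\end{pmatrix}
 =\det A\,\overline{\det A'}\,\det(I+ZZ'^*),
\]
where $Z=\frac12\Pi A^{-1}\Pi$ and $Z'=\frac12\Pi A'^{-1}\Pi$. By the
Cauchy--Binet formula, the last factor is the sum of the minors of $Z$ times
the conjugates of the corresponding minors of $Z'$. It is therefore a positive
definite kernel. So is the weight $\exp(\frac\beta N\Re\tr VV'^*)$ of each
crossing plaquette. Products of positive definite kernels are positive
definite, and \eqref{eq:rp} follows.
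\end{proof}

From here until Section~\ref{sec:obstruction}, time is $\Z$ and $c$ may be
either $0$ or $1$.

\subsection{Relative determinants and temporal gauge}

A bounded operator $M$ is \emph{accretive} if $\Re M\geq\gamma I$ for some
$\gamma>0$. Accretive operators form a convex set, and their inverses,
compressions and Schur complements are accretive. We usually work with tuples
$M=(M_1,\ldots,M_r)$ and perform operations on each component. If $M,M'$ are
accretive and $M-M'$ is trace class, put
\[
 \Delta(M,M')=\exp\sum_{f}\nu_f\int_0^1
 \tr\Bigl[\bigl(M_f'+s(M_f-M_f')\bigr)^{-1}(M_f-M_f')\Bigr]\dd s .
\]
This is the continuous branch of $\prod_f\det(M_fM_f'^{-1})^{\nu_f}$. It is
holomorphic in $M$. If $E,E'$ are corresponding diagonal blocks of $M,M'$, with
Schur complements $M/E$ and $M'/E'$, then
\begin{equation}\label{eq:rules}
\begin{aligned}
 \Delta(M,M'')&=\Delta(M,M')\,\Delta(M',M''),\\
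 \Delta(M,M')&=\Delta(E,E')\,\Delta(M/E,M'/E').
\end{aligned}
\end{equation}
These identities hold for Fredholm determinants, and continuity on a convex set
fixes the branches. If $JM^*J=M$ and $JM'^*J=M'$, the traces are real and
$\Delta(M,M')>0$.

The fermionic factor of $\rho(h,U)$ is $\Delta(m+D(hU),m+D(U))$. The operator
$D(U)$ is uniformly bounded and strongly continuous in $U$ for the product
topology. Hence $\rho(h,\cdot)$, and all the relative determinants used below,
are continuous functions of $U$.

\begin{lemma}\label{lem:gauge}
Suppose that a Gibbs state is reflection positive at distance $T$. Then there
is a probability measure on the fields with $g_t=1$ for all $t\neq0$ which is
Gibbs on the spatial links and on the links $g_0(x)$. It satisfies
\eqref{eq:rp} for every continuous function $F$ of finitely many spatial links
at times $t>T$, gauge invariant or not.
\end{lemma}

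\begin{proof}
Apply the gauge transformation that is trivial on the slices $0$ and $1$ and
sets $g_t=1$ for $t\neq0$, and take the image of the state. The transformation
depends only on the $g_t$ with $t\neq0$. The weight and Haar measure are gauge
invariant, so the other links keep their conditional densities.

A Gibbs state is invariant under gauge transformations at any one site. Using
sites in the slices $1$ and $0$, we see that the image measure is invariant
under time-independent gauge transformations of either half, $t\geq1$ or
$t\leq0$, with finite spatial support. We may therefore replace $F$ in
\eqref{eq:rp} by its average over time-independent gauge transformations. That
average is the expression in temporal gauge of a gauge-invariant function of
finitely many links at times $t>T$.
\end{proof}

\subsection{The response of a half-space}

Let $h=(V_1,V_2,\ldots)$ be a finitely supported field on $t\geq1$ with trivial
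temporal links. Its \emph{response} $\Sigma(h)$ is the Schur complement, on the
first slice, of the compression of $m+D(h)$ to $t\geq1$. This is a tuple of
accretive operators on $\cV$, one for each mass. Eliminating slices in turn
gives
\begin{equation}\label{eq:riccati}
 \Sigma(V_1,V_2,\ldots)=\Phi_{V_1}\bigl(\Sigma(V_2,\ldots)\bigr),\qquad
 \Phi_V(\Sigma)=m+S(V)+\tfrac14\eps\Sigma^{-1}\eps .
\end{equation}
Write $S^0$, $\Sigma^0$ and $\Phi$ for $S$, $\Sigma$ and $\Phi_V$ when all
links equal $1$. Then $\Phi(\Sigma^0)=\Sigma^0$.

Put $\Sigma^\dagger=\eps\Sigma^*\eps$. Since $J(m+D)^*J=m+D$, every response
satisfies $\Sigma(h)^\dagger=\Sigma(h)$. Also
$\Phi_V(\Sigma^\dagger)=\Phi_V(\Sigma)^\dagger$. The substitution
$\chi_t\mapsto(-1)^t\chi_{\theta t}$ turns the operator on a lower half-space
into the operator on the reflected upper half-space. Mirror images thus have
the same response, and contribute the same factor when they are eliminated.

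Let $\cS$ be the complex Banach space of $r$-tuples of trace-class operators on
$\cV$, and put
\[
 \cO=\{\Sigma\in\Sigma^0+\cS:\ \Sigma\text{ is accretive}\}.
\]
This is a convex open set. It contains every response, because
$\Sigma(h)-\Sigma^0$ has finite rank.

\section{Gauge fields generate all variations of the response}

\begin{proposition}\label{prop:extension}
Let $K_{ab}(\Sigma,\Sigma')$, $1\leq a,b\leq p$, be locally bounded on
$\cO\times\cO$, holomorphic in $\Sigma$ and antiholomorphic in $\Sigma'$.
Regard $K$ as a kernel on pairs $(a,\Sigma)$. If it is positive definite when
$\Sigma$ is restricted to the responses lying in some neighbourhood of
$\Sigma^0$, then it is positive definite for all $\Sigma\in\cO$.
\end{proposition}

The proof has three parts. A spectral argument of Reeh--Schlieder type
\cite{RS} allows time to be run backwards. Commutators then produce all local
variations, as in control theory. Finally positivity spreads from one point to
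the whole domain, by a principle going back to Calabi \cite{Calabi}.

\subsection{Jets and time translation}

Let $\cP_k$ be the Banach space of continuous polynomials of degree at most $k$
on $\cS$. A \emph{jet of order $k$} is an element $\delta$ of its dual
$\cP_k^*$. It acts on a germ $\varphi$ of holomorphic function at $\Sigma^0$
through the Taylor polynomial of $\varphi$. In this way
$\cP_k^*\subset\cP_{k+1}^*$. A holomorphic vector field $v$ defines a bounded
map $\cP_k^*\to\cP_{k+1}^*$ by $(v\delta)(\varphi)=\delta(v\varphi)$. The map
$\Phi$ defines a bounded operator on $\cP_k^*$ by
$(\Phi_*\delta)(\varphi)=\delta(\varphi\circ\Phi)$.

Call a jet \emph{reachable} if it has the form
\[
 \varphi\longmapsto \mathsf D\bigl[\varphi(\Sigma(h))\bigr]\big|_{h=1},
\]
where $\mathsf D$ is a linear differential operator, with complex coefficients,
in finitely many spatial links of the half-space. Let $\cD_k\subset\cP_k^*$ be
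the closure of the reachable jets for which $\mathsf D$ has order at most $k$,
and put $\cD=\bigcup_k\cD_k$.

\begin{lemma}\label{lem:runge}
The operator $\Phi_*$ is invertible, and $\Phi_*\cD_k=\cD_k$.
\end{lemma}

\begin{proof}
Inserting a trivial first slice gives $\Phi_*\cD_k\subset\cD_k$, by
\eqref{eq:riccati}. The differential of $\Phi$ at $\Sigma^0$ is
\[
 X\longmapsto-\tfrac14(\Sigma^0\eps)^{-1}X(\eps\Sigma^0)^{-1}.
\]
The two outer factors are bounded, invertible and self-adjoint, since
$(\Sigma^0)^\dagger=\Sigma^0$.

On $\cP_k$, composition with $\Phi$ followed by truncation is block triangular
with respect to degree. Identify homogeneous polynomials with symmetric
multilinear forms. On the space of all bounded $i$-linear forms, composition
with the differential is a scalar times a product of $2i$ commuting operators,
namely left and right multiplication in each argument. Each of them is
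invertible with real spectrum, so the same is true of their product. It remains
true on the symmetric forms, which are the range of a commuting projection.
Hence the spectrum of $\Phi_*$ is a compact subset of $\mathbb R\setminus\{0\}$.

By Runge's theorem, $1/z$ is a uniform limit of polynomials on a neighbourhood
of this set. Thus $\Phi_*^{-1}$ is a norm limit of polynomials in $\Phi_*$, and
it preserves the closed subspace $\cD_k$.
\end{proof}

\subsection{The Lie algebra of local variations}

An operator on $\cV$ is \emph{finite} if it has finitely many nonzero matrix
entries in the basis indexed by sites and colours. We write $\partial_X$ for
the constant vector field $X\in\cS$.

\begin{lemma}\label{lem:lie}
For every tuple $X$ of finite operators, $\partial_X\cD\subset\cD$.
\end{lemma}

\begin{proof}
To a tuple $\xi$ of $2\times2$ matrices with finite operator entries, attach
the vector field
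\[
 v_\xi(\Sigma)=\xi_{11}\Sigma+\xi_{12}-\Sigma\xi_{21}\Sigma-\Sigma\xi_{22}.
\]
This is the infinitesimal linear fractional action, so brackets of vector
fields correspond, up to sign, to commutators of matrices. The $\xi$ with
$v_\xi\cD\subset\cD$ therefore form a complex Lie algebra $\g$. With
$e=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ we have
$v_{e\otimes X}=\partial_X$. We shall show that $\g$ contains every tuple of
traceless finite matrices.

\smallskip\noindent\emph{Hopping terms.}
Let $\cE$ be the space of finite operators whose nonzero blocks join
neighbouring sites. Give one link $\{x,y\}$ the value $\exp(sH)$, with
$H\in\mathfrak{su}(N)$, and let $X(s)$ be the resulting change of $S^0$. Define
\[
 (\mathsf A_i\delta)(\varphi)
 =\frac{\dd^i}{\dd s^i}\Big|_{s=0}\delta\bigl(\varphi(\,\cdot+X(s))\bigr).
\]
Inserting this field as a new first slice shows that $\mathsf A_i\Phi_*$
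preserves reachable jets. By continuity and Lemma~\ref{lem:runge},
$\mathsf A_i\cD\subset\cD$. The chain rule expresses $\mathsf A_i$ as
$\partial_{X^{(i)}(0)}$ plus a polynomial in the $\partial_{X^{(l)}(0)}$ with
$l<i$. By induction, $e\otimes X^{(i)}(0)\in\g$ for all $i\geq1$.

The curves $X(s)$ are entire, and the one-parameter subgroups cover $G$. These
derivatives therefore span the same space as the operators with blocks $u-1$ at
$(x,y)$ and $1-u^{-1}$ at $(y,x)$, for $u\in G$. For $N\geq3$, the trivial,
defining and conjugate representations are pairwise inequivalent. By Schur
orthogonality, the constant $1$ and the entries of $u$ and $u^{-1}$ are linearly
independent functions on $G$. The span thus contains all operators supported on
these two blocks, and
\begin{equation}\label{eq:hopping}
 e\otimes X\in\g\qquad(X\in\cE),
\end{equation}
with the same $X$ in every flavour.

\smallskip\noindent\emph{Separation of the masses.}
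The map $\Phi$ is the linear fractional transformation with matrix
\[
 \mathsf T=(I+e\otimes S^0)(\tau\otimes\eps),\qquad
 \tau_f=\begin{pmatrix}m_f&1/4\\1&0\end{pmatrix}.
\]
It carries $v_\xi$ to $v_{\mathsf T\xi\mathsf T^{-1}}$. By
Lemma~\ref{lem:runge}, $\g$ is stable under $\Ad\mathsf T$. For a given $\xi$,
let $X\in\cE$ be the part of $S^0$ on the links meeting the support of $\xi$.
Conjugation of $\xi$ by $I-e\otimes S^0$ agrees with conjugation by
$I-e\otimes X$, which is a polynomial in the commutator with $e\otimes X$. By
\eqref{eq:hopping} it preserves $\g$. Hence $\g$ is stable under
$\Ad(\tau\otimes\eps)$. Since $\eps X\eps=-X$ on $\cE$, we obtain
\begin{equation}\label{eq:orbit}
 \bigl((\Ad\tau)^ie\bigr)\otimes X\in\g\qquad(i\geq0,\ X\in\cE).
\end{equation}

The eigenvalues of $\tau_f$ are $\lambda_f/2$ and $-1/(2\lambda_f)$, where
$\lambda_f=m_f+(1+m_f^2)^{1/2}>1$. In an eigenbasis of $\tau_f$, let $e_f^\pm$
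be the off-diagonal matrix units and let $e_f^0=\diag(1,-1)$. We regard these as
tuples that vanish outside flavour $f$. They are eigenvectors of $\Ad\tau$, with
eigenvalues $-\lambda_f^{\pm2}$ and $1$. No left or right eigenvector of
$\tau_f$ has a zero coordinate, so $e$ has a nonzero component along each of
the three. The $2r$ numbers $-\lambda_f^{\pm2}$ are distinct and differ from
$1$. Taking linear combinations in \eqref{eq:orbit} gives
\[
 e_f^\pm\otimes X\in\g,\qquad
 \Bigl(\sum_fc_fe_f^0\Bigr)\otimes X\in\g\qquad(X\in\cE),
\]
with every $c_f\neq0$.

\smallskip\noindent\emph{Commutators.}
For $X,Y\in\cE$, the commutator of $(\sum_{f'}c_{f'}e_{f'}^0)\otimes X$ with
$e_f^\pm\otimes Y$ is $\pm c_f\,e_f^\pm\otimes(XY+YX)$. Take neighbours $x,y$,
colours $a\neq b$, and the matrix units
\[
 X=E_{(x,a),(y,a)},\qquad Y=E_{(y,a),(x,b)}.
\]
Then $XY+YX=E_{(x,a),(x,b)}$.

Fix $f$, and index the basis of $\C^2\otimes\cV$ by triples $(\pm,x,a)$, the
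sign referring to the eigenbasis of $\tau_f$. We have found in $\g$ the matrix
units joining $(+,x,a)$ and $(-,y,b)$, in both directions, whenever $x,y$ are
neighbours, and whenever $x=y$ and $a\neq b$. These pairs form a connected
graph. The relation $[E_{ij},E_{jk}]=E_{ik}$ for $i\neq k$ now gives all
off-diagonal units, and their commutators give the traceless diagonal matrices.
In particular $\g$ contains $e\otimes X$, in flavour $f$ alone, for every
finite $X$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:extension}]
For jets $\delta_1,\ldots,\delta_p$, apply the complex conjugate of $\delta_b$
to the second argument of $K_{ab}$ and $\delta_a$ to the first. Let
$Q(\delta_1,\ldots,\delta_p)$ be the sum of the results over $a,b$. Cauchy's
estimates show that $Q$ is continuous on $(\cP_k^*)^p$. A reachable jet is a
limit of finite differences of evaluations at responses near $\Sigma^0$. Using
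the same differences in both arguments shows that $Q\geq0$ on reachable jets,
and hence on $\cD^p$. Evaluation at $\Sigma^0$ is reachable. By
Lemma~\ref{lem:lie}, $\cD$ therefore contains all derivatives at $\Sigma^0$, of
every order, in finite directions.

Take a finite-dimensional space of tuples of finite operators. Let $\Omega$ be
a bounded convex open neighbourhood of $0$ in it, with
$\Sigma^0+\overline\Omega\subset\cO$. The $K_{ab}$ are bounded on the
corresponding product set. They define a continuous quadratic form, extending
$Q$, on $p$-tuples of continuous functionals on the Bergman space of $\Omega$.
A holomorphic function whose derivatives at $0$ all vanish is zero, so these
derivatives span a dense space of functionals. The form is thus nonnegative on
all functionals, in particular on combinations of point evaluations. This
proves positive definiteness on $\Sigma^0+\Omega$. Finite operators are dense
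in the trace class, and continuity of $K$ completes the proof.
\end{proof}

\section{Approaching the reflection plane}

\subsection{Freezing a set of links}

Let $E$ be a set of spatial links at times $t\geq1$. For finitely supported
fields $h,h'$ on $E$, let $[h,h']$ be the field equal to $h$ on $E$, to the
mirror image of $h'$ on $\theta E$, and to $1$ elsewhere.

\begin{lemma}\label{lem:freeze}
Let $\omega$ be Gibbs on $E\cup\theta E\cup E'$, where $E'$ is disjoint from
$E\cup\theta E$. There is a probability measure $\omega'$, carried by the
fields in the support of $\omega$ that are trivial on $E\cup\theta E$, which is
Gibbs on $E'$ and has the following property. Let $R_{ab}$ be continuous
functions such that
\[
 \sum_{a,b}\int\psi_a(U)\overline{\psi_b(\theta U)}R_{ab}(U)\,\omega(\dd U)\geq0
\]
for all continuous functions $\psi_a$ of finitely many links of $E$. Then for
all finitely supported $h_a$ on $E$, the matrix
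\begin{equation}\label{eq:frozen}
 \int\rho\bigl([h_a,h_b],U\bigr)\,R_{ab}\bigl([h_a,h_b]U\bigr)\,\omega'(\dd U)
\end{equation}
is positive semidefinite.
\end{lemma}

\begin{proof}
Choose continuous functions $\psi^{(k)}\geq0$ of finitely many links of $E$,
positive at the trivial field, whose supports shrink to that field in $G^E$.
Let $\omega_k$ be the probability measure proportional to
$\psi^{(k)}(U)\psi^{(k)}(\theta U)\,\omega(\dd U)$. The normalizing constant is
positive, because any finitely many links of $E\cup\theta E$ have a law
equivalent to Haar measure. The added density does not depend on the links of
$E'$, so $\omega_k$ is Gibbs on $E'$.

Insert $\psi_a(U)=c_a\psi^{(k)}(h_a^{-1}U)$ in the hypothesis, with arbitrary
$c_a\in\C$. Applying \eqref{eq:gibbs} to the $(a,b)$ term with $h=[h_a,h_b]$
shows that \eqref{eq:frozen} is positive semidefinite when $\omega'$ is
replaced by $\omega_k$. Let $\omega'$ be a weak limit point of the $\omega_k$.
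All the integrands are continuous, so both this property and \eqref{eq:gibbs}
pass to the limit.
\end{proof}

\subsection{Removing the slices one at a time}

For $j\geq0$, a \emph{$j$-field} is a field with $g_t=1$ for $t\neq0$ and with
$V_t=1$ unless $\theta j\leq t\leq j$. Given a $j$-field $U$ and
$\Sigma,\Sigma'\in\cO$, compress $m+D(U)$ to the slices
$\theta(j+1)\leq t\leq j+1$. Replace its diagonal blocks on the slices $j+1$
and $\theta(j+1)$ by $\Sigma$ and $\Sigma'^\dagger$, respectively, and call the
result $M_j(U;\Sigma,\Sigma')$. It is accretive, since the terms joining
different slices form an anti-Hermitian operator. Put
\[
 R_j(U;\Sigma,\Sigma')
 =\Delta\bigl(M_j(U;\Sigma,\Sigma'),\,M_j(U;\Sigma^0,\Sigma^0)\bigr).
\]
This function is holomorphic in $\Sigma$, antiholomorphic in $\Sigma'$, and
locally bounded in these variables, uniformly in $U$.

We say that \emph{property $(P_j)$} holds if there is a probability measure
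$\omega$ on $j$-fields, Gibbs on the links $g_0(x)$ and on the spatial links
with $\theta j\leq t\leq j$, for which
\begin{equation}\label{eq:Pj}
 \bigl((\phi,\Sigma),(\phi',\Sigma')\bigr)\longmapsto
 \int\phi(V_j)\,\overline{\phi'(V_{\theta j})}\,
      R_j(U;\Sigma,\Sigma')\,\omega(\dd U)
\end{equation}
is a positive definite kernel. Here $\Sigma$ ranges over $\cO$. For $j\geq1$,
$\phi$ ranges over the continuous functions of finitely many links of a slice.
For $j=0$ we take only $\phi=1$.

\begin{proposition}\label{prop:descent}
If some Gibbs state is reflection positive at some distance $T$, then $(P_0)$
holds.
\end{proposition}

\begin{proof}
Consider two consecutive slices joined by trivial temporal links. If one of
them carries the field $v$, and the other is changed from $1$ to a finitely
supported field $W$, the weight of the plaquettes between them is multiplied by
\[
 \kappa_W(v)=\prod_l\exp\Bigl(\frac\beta N\Re\tr\bigl((W_l-1)v_l^{-1}\bigr)\Bigr).
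\]

\smallskip\noindent\emph{Property $(P_{T+1})$.}
Put $j=T+1$. Apply Lemma~\ref{lem:freeze} to the measure of
Lemma~\ref{lem:gauge}, taking for $E$ all spatial links at times $t>j$, and
\[
 R_{ab}=\phi_a(V_j)\overline{\phi_b(V_{\theta j})}.
\]
The resulting measure lives on $j$-fields. Let $h_a$ be finitely supported on
$E$, with first slice $W_a$. Eliminating the slices $t>j+1$ and their mirror
images by \eqref{eq:rules} gives
\[
 \rho\bigl([h_a,h_b],U\bigr)=B(h_a)B(h_b)\,
 \kappa_{W_a}(V_j)\,\kappa_{W_b}(V_{\theta j})\,
 R_j\bigl(U;\Sigma(h_a),\Sigma(h_b)\bigr),
\]
where $B(h)>0$ depends only on $h$. The factor $B(h_a)\kappa_{W_a}$ can be
absorbed into $\phi_a$. Thus \eqref{eq:Pj} is positive definite when $\Sigma$
is restricted to responses. Proposition~\ref{prop:extension}, applied to each
finite list of functions $\phi$, gives $(P_j)$.

\smallskip\noindent\emph{From $(P_j)$ to $(P_{j-1})$.}
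Let $j\geq1$. Apply Lemma~\ref{lem:freeze} to the measure in $(P_j)$, taking
for $E$ the spatial links of slice $j$, and
$R_{ab}=R_j(U;\Sigma_a,\Sigma_b)$. The new measure lives on $(j-1)$-fields.
Let $W_a$ be finitely supported on $E$. If $j=1$, take $W_a=1$, so that
$\kappa_{W_a}=1$. By the first rule in \eqref{eq:rules}, the fermionic part of
the integrand in \eqref{eq:frozen} is
\[
 \Delta\bigl(M_j([W_a,W_b]U;\Sigma_a,\Sigma_b),\,M_j(U;\Sigma^0,\Sigma^0)\bigr).
\]
Eliminate the two end slices by the second rule. The whole integrand becomes
\begin{equation}\label{eq:step}
 B_a\overline{B_b}\;\kappa_{W_a}(V_{j-1})\,\kappa_{W_b}(V_{\theta(j-1)})\,
 R_{j-1}\bigl(U;\Phi_{W_a}(\Sigma_a),\Phi_{W_b}(\Sigma_b)\bigr),
\end{equation}
where $B_a$ is $\Delta(\Sigma_a,\Sigma^0)$ times a positive function of $W_a$.

We can prescribe $W$ and $\Phi_W(\Sigma)$ independently. Indeed, let
$\mathcal N$ be the set of $\widetilde\Sigma\in\cO$ for which
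$\widetilde\Sigma-m$ is accretive. It is a neighbourhood of $\Sigma^0$, by
\eqref{eq:riccati}. For $\widetilde\Sigma\in\mathcal N$ and any finitely
supported $W$,
\[
 \Sigma=\tfrac14\eps\bigl(\widetilde\Sigma-m-S(W)\bigr)^{-1}\eps
\]
belongs to $\cO$ and satisfies $\Phi_W(\Sigma)=\widetilde\Sigma$. Hence
\eqref{eq:step} shows that the kernel \eqref{eq:Pj}, at level $j-1$, is
positive definite on the pairs $(\kappa_W,\widetilde\Sigma)$ with
$\widetilde\Sigma\in\mathcal N$.

For $j\geq2$ we must pass from the $\kappa_W$ to all functions $\phi$. Every
irreducible representation of $G$ occurs in a tensor power of the sum of the
defining representation and its conjugate. Since $\beta>0$, all character
coefficients of $\exp(\frac\beta N\Re\tr u)$ are therefore strictly positive,
as in L\"uscher's construction of the transfer matrix \cite{Luscher}. By the
Peter--Weyl theorem, the translates of this function span a dense subspace of
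$C(G)$. It follows that the $\kappa_W$ with $W$ supported in a finite set of
links span a dense space of continuous functions of those links. The kernel
\eqref{eq:Pj} is sesquilinear and continuous in $(\phi,\phi')$, so it is
positive definite for all $\phi$ and all $\widetilde\Sigma\in\mathcal N$.

In both cases Proposition~\ref{prop:extension} now gives $(P_{j-1})$.
Induction proves $(P_0)$.
\end{proof}

\section{The obstruction at one site}\label{sec:obstruction}

Let $o\in\Lambda$ be the origin, so that $\eps(o)=1$, and fix a flavour $f$.
Let $\widehat\Sigma$ be the compression of $\Sigma_f^0$ to the sites other
than $o$. For an accretive $N\times N$ matrix $\sigma$, define a tuple
$\Sigma[\sigma]$ by
\begin{equation}\label{eq:cut}
 \Sigma[\sigma]_f=\widehat\Sigma\oplus\sigma,\qquad
 \Sigma[\sigma]_{f'}=\Sigma^0_{f'}\quad(f'\neq f).
\end{equation}
It is accretive and differs from $\Sigma^0$ by finite rank, so it lies in
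$\cO$. Moreover $\Sigma[\sigma]^\dagger=\Sigma[\sigma^*]$.

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
Here $c=1$. Choose $f$ such that $\nu=\nu_f$ is not a nonnegative integer, and
suppose that a Gibbs state is reflection positive at some distance.
Proposition~\ref{prop:descent} gives $(P_0)$. A $0$-field consists only of the
crossing links $g=g_0$, and on the slices $1$ and $0$ we have
\[
 M_0(g;\Sigma,\Sigma')=
 \begin{pmatrix}\Sigma&-\frac12\eps g^{-1}\\[2pt]
 \frac12\eps g&\Sigma'^\dagger\end{pmatrix}.
\]
Let $P$ be the projection on the first colour, and for $|z|<1$ put
\[
 \sigma(z)=\tfrac12(I+zP)(I-zP)^{-1}.
\]
This matrix is accretive. Take $\Sigma=\Sigma[\sigma(z)]$ and
$\Sigma'=\Sigma[\sigma(w)]$. In flavour $f$, the operator $M_0$ is then the
direct sum of a block at $o$ and an operator that does not depend on $z,w$.
With $u=g(o)$ and $P'=uPu^{-1}$, the block at $o$ has determinant
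\[
 \det\bigl(\sigma(w)^*u\sigma(z)u^{-1}+\tfrac14I\bigr)
 =\frac{\det(I+z\bar wPP')}{2^N(1-z)(1-\bar w)}
 =\frac{1+z\bar w\,|u_{11}|^2}{2^N(1-z)(1-\bar w)}.
\]
Consequently
\[
 R_0(g;\Sigma,\Sigma')=C(g)\,(1-z)^{-\nu}(1-\bar w)^{-\nu}
 \bigl(1+z\bar w\,|u_{11}|^2\bigr)^\nu ,
\]
where $C(g)$ is the value at $z=w=0$. We have $C(g)>0$, because
$\Sigma[\sigma(0)]$ is fixed by $\dagger$.

After removing the one-sided factors, $(P_0)$ says that
\[
 k(z,w)=\int C(g)\bigl(1+z\bar w\,|u_{11}|^2\bigr)^\nu\,\omega(\dd g)
\]
is positive definite on the unit disc. Finite differences then give
$\partial_z^q\partial_{\bar w}^qk(0,0)\geq0$ for every $q$. By
\eqref{eq:wallach}, this derivative equals
\[
 q!\,\nu(\nu-1)\cdots(\nu-q+1)\int C(g)\,|u_{11}|^{2q}\,\omega(\dd g).
\]
The integral is strictly positive, since $\omega$ is Gibbs on the link $g(o)$
and so gives it a law equivalent to Haar measure. Take $q=1$ if $\nu<0$, and
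$q=\lfloor\nu\rfloor+2$ if $\nu>0$. The product then has exactly one negative
factor and no zero factor, which is a contradiction. For the fourth root, for
example, $q=2$ and $\nu(\nu-1)=-3/16$.
\end{proof}

\section{Extensions to periodic lattices and site reflections}

\subsection{Periodic lattices}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(iii)}]
Suppose that \eqref{eq:measure} is reflection positive at distance $T$ on a
sequence of periodic lattices with $n\to\infty$. Pass to a subsequence along
which $L$ is constant or tends to infinity, and let $\Lambda$ be the
corresponding torus or $\Z^{d-1}$. Extend the fields periodically to
$\Z\times\Lambda$. By compactness we may assume that the measures converge
weakly to some $\mu$.

The operator $D$ is anti-Hermitian and has norm at most $d$. Thus
$(m_f+D)^{-1}$ can be approximated in norm by polynomials in $D$, uniformly in
the field and the lattice. A matrix entry of such a polynomial depends only on
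a bounded neighbourhood. Place the antiperiodic sign at time $n$. For each
finitely supported $h$, the weight ratio on the periodic lattices then
converges uniformly to $\rho(h,U)$. Hence \eqref{eq:gibbs} passes to the limit,
and $\mu$ is a Gibbs state.

Each observable allowed in \eqref{eq:rp} on $\Z\times\Lambda$ is allowed on all
but finitely many of the periodic lattices. So $\mu$ is reflection positive at
distance $T$, contrary to part~(ii).
\end{proof}

\subsection{Reflection in a time slice}

\begin{proposition}\label{prop:site}
Let $\theta$ be the site reflection, and suppose that some $\nu_f$ is positive.
Then the conclusions of Theorem~\ref{thm:main}\textup{(ii)} and \textup{(iii)}
hold, even if all the exponents are integers.
\end{proposition}

\begin{proof}
Suppose that a Gibbs state is reflection positive at some distance.
Proposition~\ref{prop:descent}, with $c=0$, gives $(P_0)$. The operator $M_0$
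now acts on the slices $-1,0,1$. Eliminating the outer two leaves
\[
 m+S(V_0)+\tfrac14\eps\bigl(g_0\Sigma^{-1}g_0^{-1}
   +(\Sigma'^\dagger)^{-1}\bigr)\eps .
\]
For $a,b>0$, take $\Sigma=\Sigma[I/(4a)]$ and $\Sigma'=\Sigma[I/(4b)]$ in
\eqref{eq:cut}. In flavour $f$ this operator becomes $A(U)+(a+b)\Pi_o$, where
$\Pi_o$ projects on the site $o$ and $A(U)$ does not depend on $a,b$. We have
$A(U)^\dagger=A(U)$, and $A(U)$ is bounded and accretive uniformly in $U$. The
block $\Gamma(U)$ of $A(U)^{-1}$ at $o$ is therefore Hermitian, with
eigenvalues bounded above and away from zero.

After removing one-sided factors, we obtain a positive definite kernel
$k(a+b)$, where
\[
 k(s)=\int C(U)\det\bigl(I+s\Gamma(U)\bigr)^{\nu_f}\,\omega(\dd U)
\]
and $C$ is positive and continuous. For $s\geq1$, the ratio $k(s)/s^{N\nu_f}$
lies between two positive constants. The Cauchy--Schwarz inequality
$k(1+b)^2\leq k(2)\,k(2b)$ is therefore false for large $b$. This proves the
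statement for Gibbs states. The limiting argument of the preceding subsection
does not depend on $c$, and gives the statement for periodic lattices.
\end{proof}

\begin{remark}
If the measure is invariant under $\theta$, as \eqref{eq:measure} is, the
integral in \eqref{eq:rp} is real. The observables provided by
Theorem~\ref{thm:main} then have strictly negative squared norm. By uniform
approximation and gauge averaging, they can be chosen to be polynomials in the
entries of finitely many link variables and their conjugates. The proof is not
effective, and gives no bound on their degree or on $n_0$.
\end{remark}

\end{document}
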